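\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Lang}{\Lambda^{\mathsf p}_{\mathsf{HP}}}
\newcommand{\One}{\mathbf 1}
\newcommand{\oc}{\mathord{!}}
\newcommand{\lin}{\multimap}
\newcommand{\Pc}{\mathsf P}
\newcommand{\Sc}{\mathsf S}
\newcommand{\Uc}{\mathsf U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\app}[2]{\langle #1\rangle #2}
\newcommand{\der}{\mathsf{der}\,}
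\newcommand{\out}{\mathsf{out}}
\newcommand{\dist}{\mathsf d}
\newcommand{\sz}[1]{\##1}

\title{Inequational and Metric Full Abstraction\\ for Probabilistic Call By Push Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Tasson proved that equality in probabilistic coherence spaces
coincides with observational equivalence for probabilistic Call-By-Push-Value
with recursive types. We extend their theorem to the observational preorder and
to observational distances, keeping the language and the interpretation of terms
unchanged. The extension rests on a definability theorem: at every type, an
element of the model is a limit of denotations of programs if and only if it is
invariant under the logical relations of finite arity generated by the closed
convex subsets of $[0,1]^n$ containing $0$. We also show that the pointwise order
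is not fully abstract without this invariance condition, and that the
observational preorder is undecidable even without recursion.
\end{abstract}

\section{Introduction}

The language $\Lang$ of Ehrhard and Tasson~\cite{ET} is a version of Levy's
Call-By-Push-Value with arbitrary recursive data types and a biased coin. Its
programs are interpreted in the probabilistic coherence spaces of~\cite{DE} as
families of non-negative reals, which at function types are the coefficients of
power series. The main theorem of~\cite{ET} says that two programs have the same
coefficients exactly when they converge with the same probability in all
contexts.

That theorem does not tell when one program is \emph{better} than another, or how
\emph{far apart} they are. Both questions are raised in~\cite{ET}. We answer them
by determining which elements of the model can be approximated by programs.

\subsection*{Orders and distances.}
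The coefficientwise order is finer than the observational preorder~\cite{EPT}.
For instance $\lambda x^{\oc\One}\,\der x$ is observationally below
$\lambda x^{\oc\One}\,()$, but the series $x$ and $1$ are incomparable. The next
candidate is the pointwise order on hereditarily monotone elements, developed by
Ehrhard~\cite{Ehr20}. We shall see in Section~\ref{sec:limits} that it is still
too fine, because it compares functions on arguments which no program approaches.

The known characterizations of probabilistic observational preorders take other
routes. Goubault-Larrecq~\cite{GL} obtains inequational full abstraction in
domains, for a language with probabilistic and demonic choice, after adding a
parallel conditional and statistical termination testers. Castellan,
Clairambault, Paquet and Winskel~\cite{CCPW} prove finite definability for a game
model of probabilistic PCF, which becomes fully abstract after a quotient. Bizjak
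and Birkedal~\cite{BB} use a step-indexed relation on terms.

Observational distances were studied operationally by Crubill\'e and Dal
Lago~\cite{CDL}. Since contexts can amplify small differences,
Ehrhard~\cite{Ehr22} introduced \emph{$p$-tamed} distances, in which each call to
the tested program diverges with probability $1-p$. For probabilistic PCF he
bounded them by $p/(1-p)$ times the norm distance of the model. This bound is
one-sided, and it has no converse (see the remark after Theorem~\ref{th:fa}).

\subsection*{Definability and logical relations.}
The idea of recognizing definable elements by invariance under logical relations
is due to Plotkin~\cite{Plo}, and Sieber~\cite{Sie} carried it out for PCF at low
orders with relations of finite arity. To reach all types, O'Hearn and
Riecke~\cite{OR} used the Kripke relations of varying arity of Jung and
Tiuryn~\cite{JT}. Riecke and Sandholm~\cite{RS} extended that construction to
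call-by-value and recursive types. Kammar, Katsumata and Saville~\cite{KKS}
extended it to the computational $\lambda$-calculus with sums and effect
operations, including probabilistic ones.

In deterministic finitary PCF, no effectively given family of logical relations
of finite arity can suffice. Otherwise definability and its negation would both
be semi-decidable, contradicting Loader's theorem~\cite{Loa}. We show that in the
probabilistic setting, where limits must be allowed anyway, \emph{relations of
finite arity do suffice}. No Kripke structure is needed, and the generating
relations are just convex sets, subject to no condition involving the syntax.

\subsection*{Contents.}
Sections~\ref{sec:syntax} and~\ref{sec:pcs} recall the language and the model. In
Section~\ref{sec:inv} we associate a logical relation with each closed convex set
$O\subseteq[0,1]^n$ containing $0$. The construction combines
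biorthogonality~\cite{Gir,Kat} with Pitts's treatment of recursive
types~\cite{Pit}, as does the adequacy proof of~\cite{ET}. The elements which
preserve all these relations are called \emph{invariant}.

Section~\ref{sec:def} contains the new argument. It proves that the invariant
elements are exactly the limits of denotations (Theorem~\ref{th:def}).

In Section~\ref{sec:fa} we let $\delta(u,u')$ be the largest amount by which $u$
exceeds $u'$ on invariant arguments and an invariant continuation. We prove
(Theorem~\ref{th:fa}) that $M$ is observationally below $N$ iff
$\delta([M],[N])=0$. We also compute every observational distance $\dist_p$
exactly in the model and obtain, for $p<1$, the optimal bounds
\[
 p\,\delta([M],[N])\ \le\ \dist_p(M,N)\ \le\ \frac p{1-p}\,\delta([M],[N])\,.
\]
The relation $\delta=0$ is a partial order, so no quotient is taken, and the
theorem of~\cite{ET} is the symmetric part of ours. Antisymmetry is the only
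point where we use the testing terms of~\cite{ET}. Finally,
Theorem~\ref{th:undec} shows that no decidable order could replace this one, even
on recursion-free programs.

\subsection*{Further developments.}
Our proof uses relations of very large arity, although arity $3$ is enough in the
example of Section~\ref{sec:example}. We do not know whether the arity can be
bounded in terms of the type. We also leave open whether each invariant element
is the lub of a coefficientwise \emph{increasing} sequence of denotations.

\section{Probabilistic Call By Push Value}\label{sec:syntax}

The positive types $\phi,\psi$, the general types $\sigma,\tau$ and the terms of
$\Lang$ are as follows, with $i\in\{1,2\}$ and $p\in[0,1]\cap\mathbb Q$.
\begin{align*}
 \phi,\psi &::= \One\mid\oc\sigma\mid\phi\otimes\psi\mid\phi\oplus\psi\mid\zeta
   \mid\mathsf{Rec}\,\zeta\cdot\phi
 \qquad\qquad \sigma,\tau ::= \phi\mid\phi\lin\sigma\\
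 M,N &::= x\mid()\mid M^!\mid\der M\mid(M,N)\mid\mathsf{pr}_iM\mid\mathsf{in}_iM
   \mid\mathsf{case}(M,x_1\cdot N_1,x_2\cdot N_2)\\
 &\qquad\mid\lambda x^\phi M\mid\app MN\mid\mathsf{fold}(M)\mid\mathsf{unfold}(M)
   \mid\mathsf{fix}\,x^{\oc\sigma}M\mid\mathsf{coin}(p)
\end{align*}
Variables have positive types. The thunk $M^!:\oc\sigma$ suspends $M:\sigma$, and
$\mathsf{der}$ resumes it. If $M:\sigma$ under $x:\oc\sigma$ then
$\mathsf{fix}\,x^{\oc\sigma}M:\sigma$. The coin has type $o=\One\oplus\One$. The
other constructs introduce and eliminate $\One,\otimes,\oplus,\lin$ and
$\mathsf{Rec}$ in the usual way. Reduction is weak, and arguments are evaluated
before being passed~\cite[Section~2]{ET}. For a closed $M:\One$, we write
$\Pr(M)$ for the probability that $M$ reduces to $()$. We use reduction only
through Theorem~\ref{th:ET} below.

From now on all types are closed. Every type has a unique expression
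$\phi_1\lin\cdots\lin\phi_n\lin\psi$ with $n\ge0$, abbreviated
$\vec\phi\lin\psi$. Let $\Omega=\mathsf{fix}\,x^{\oc\sigma}\,\der x$. A term is
\emph{finite} if $\mathsf{fix}$ occurs in it only as $\Omega$. Using
$\mathsf{coin}$, $\mathsf{case}$ and $\Omega$, one forms rational sub-convex
combinations of terms. In particular $p\cdot M$ runs $M$ with probability $p$ and
otherwise diverges.

\subsection{Observational preorder and distances}
Let $M,N:\sigma$ be closed, and let $C$ range over the closed terms of type
$\oc\sigma\lin\One$. We write $M\lesssim N$ if
$\Pr(\app C{M^!})\le\Pr(\app C{N^!})$ for all $C$. For rational $p\in(0,1]$ we set
\[
 \dist_p(M,N)=\sup_C\Big(\Pr\big(\app C{(p\cdot M)^!}\big)
   -\Pr\big(\app C{(p\cdot N)^!}\big)\Big)\,.
\]
These distances are directed. The maximum of $\dist_p(M,N)$ and $\dist_p(N,M)$ is
the usual observational distance when $p=1$, and the tamed distance in the sense
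of~\cite{Ehr22} when $p<1$.

\subsection{Patterns}
A \emph{pattern} of type $\phi$ is a term of that type built with $()$, pairs,
injections and $\mathsf{fold}$ from variables of types of shape $\oc\tau$, each
occurring once. Patterns are taken up to renaming. A pattern of type $\vec\phi$
is a list of patterns of types $\phi_1,\dots,\phi_n$ with disjoint variables.

Let $\Pi$ be a finite set of patterns of type $\vec\phi$, and let $M_\pi:\tau$ be
a finite term for each $\pi\in\Pi$. By nesting $\mathsf{case}$, projections and
$\mathsf{unfold}$, one writes a finite term
\[
 \lambda\{\pi\mapsto M_\pi\}_{\pi\in\Pi}\ :\ \vec\phi\lin\tau\,.
\]
If its arguments match some $\pi\in\Pi$, it binds the variables of $\pi$ and
continues as $M_\pi$. Otherwise it continues as $\Omega$.

\section{Probabilistic Coherence Spaces}\label{sec:pcs}

\subsection{The model}
We recall what we need from~\cite[Section~3]{ET}. A type $\sigma$ has a countable
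\emph{web} $|\sigma|$, whose points are finite trees. One has $|\One|=\{*\}$. The
webs of $\otimes$ and $\lin$ are cartesian products, that of $\oplus$ is a
disjoint union, and $|\oc\sigma|$ is the set of finite multisets over $|\sigma|$.
A recursive type has the same interpretation as its unfolding.

The type also has a set $\Pc\sigma$ of non-negative vectors indexed by
$|\sigma|$. Its dual $(\Pc\sigma)^\perp$ consists of the non-negative $\ell$ such
that $\ell u=\sum_a\ell_au_a\le1$ for all $u\in\Pc\sigma$, and
$\Pc\sigma=(\Pc\sigma)^{\perp\perp}$. Both sets are convex, downward closed and
closed under lubs of increasing sequences. On both, each coordinate is bounded
and not identically zero. We have $\Pc\One=[0,1]$, and $\Pc(\phi\lin\sigma)$ is
the set of non-negative matrices which map $\Pc\phi$ into $\Pc\sigma$. We
identify $\Pc(\psi\lin\One)$ with $(\Pc\psi)^\perp$. The set $\Pc(\oc\sigma)$ is
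the bidual of the set of vectors $u^!=(u^m)_m$, where $u\in\Pc\sigma$ and
$u^m=\prod_au_a^{m(a)}$. Sums are interpreted by coproducts.

A term $M:\sigma$ denotes a matrix $[M]$, which yields an element
$[M](\vec v)\in\Pc\sigma$ when its free variables are given values $\vec v$
(described below). The interpretation is compositional. Thunks, pairs and
applications are interpreted by $u^!$, $u\otimes u'$ and matrix application. One
has $[\lambda x\,M](\vec v)\,v=[M](\vec v,v)$ and
$[\mathsf{coin}(p)]=(p,1-p)$. The denotation of $\mathsf{fix}\,x\,M$ is the lub
of the iterates from $0$ of $u\mapsto[M](\vec v,u^!)$. The remaining constructs
are linear in their principal subterm and act on values as in the syntax.

If $M$ has free variables $x_j:\oc\tau_j$ for $j=1,\dots,q$, we put
$\widehat M(\vec u)=[M](u_1^!,\dots,u_q^!)$. Each coordinate of
$\widehat M(\vec u)$ is a power series with non-negative coefficients in the
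coordinates of the $u_j\in\Pc\tau_j$.

\begin{theorem}[Ehrhard and Tasson]\label{th:ET}\leavevmode
\begin{enumerate}
\item (Adequacy) If $M:\One$ is closed then $[M]=\Pr(M)$.
\item (Separation) If $u\ne u'$ in $\Pc\sigma$, then $[C]\,u^!\ne[C]\,{u'}^!$ for
some closed $C:\oc\sigma\lin\One$.
\end{enumerate}
\end{theorem}
These are proved in Sections~4 and~5 of~\cite{ET}. The lemma on testing terms
which gives (2) is stated there for arbitrary elements of $\Pc\sigma$.

\subsection{Values and points}
If the pattern $\pi$ has variables of types $\oc\tau_1,\dots,\oc\tau_q$ and
$u_j\in\Pc\tau_j$, we write $\pi(\vec u)$ for $\widehat\pi(\vec u)$. These
vectors are the \emph{values}. Given multisets $m_j\in|\oc\tau_j|$, let
$\pi[\vec m]$ be the point obtained by putting $m_j$ in place of the $j$th
variable and erasing the $\mathsf{fold}$s. Every point of $|\phi|$ has a unique
such expression. This follows by induction on the point, since a type with a
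non-empty web unfolds in finitely many steps to one which does not start with
$\mathsf{Rec}$. It is the description of data types as families used
in~\cite{AM}.

The coordinate of $\pi(\vec u)$ at $\pi[\vec m]$ is
$\vec u^{\,\vec m}=\prod_ju_j^{m_j}$, and its coordinates at points with another
pattern are $0$. Hence, for $t\in\Pc(\vec\phi\lin\tau)$ and $\pi$ of type
$\vec\phi$,
\begin{equation}\label{eq:series}
 \big(t\,\pi(\vec u)\big)_b=\sum_{\vec m}t_{(\pi[\vec m],b)}\,\vec u^{\,\vec m}\,.
\end{equation}
So the entries of $t$ are the coefficients of these series, and $t$ is determined
by its action on values.

The \emph{size} of a point is its number of nodes: $\sz{*}=1$,
$\sz{(a,b)}=1+\sz a+\sz b$, $\sz{(i,a)}=1+\sz a$ and
$\sz{[a_1,\dots,a_n]}=1+\sum_j\sz{a_j}$. Each web has finitely many points of any
given size.

\subsection{Damping operators}
We need a weighted variant of the restriction operators of~\cite{ET}. We define
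diagonal matrices $\theta_n$ on all types, and $\bar\theta_n$ on positive types,
by giving their diagonal entries. Let $\theta_0=0$ and
\begin{align*}
 \bar\theta_n(\pi[\vec m])&=
 \begin{cases}
  \prod_j\prod_a\theta_n(a)^{m_j(a)}&\text{if $\pi$ has at most $n$ nodes,}\\
  0&\text{otherwise,}
 \end{cases}\\
 \theta_{n+1}(a_1,\dots,a_l,b)&=\tfrac n{n+1}\,
   \bar\theta_n(a_1)\cdots\bar\theta_n(a_l)\,\bar\theta_n(b)
 \qquad\text{at type }\phi_1\lin\cdots\lin\phi_l\lin\psi\,.
\end{align*}
Thus $\bar\theta_n\,\pi(\vec u)$ is either $\pi(\theta_n\vec u)$ or $0$,
depending only on $\pi$, and
\begin{equation}\label{eq:damp}
 (\theta_{n+1}u)\,\vec v=\tfrac n{n+1}\,\bar\theta_n\big(u\,(\bar\theta_n\vec v)\big)\,.
\end{equation}

\begin{lemma}\label{lem:damp}\leavevmode
\begin{enumerate}
\item For each $a$, the sequence $\theta_n(a)$ increases to $1$.
\item For each $n$ and $\sigma$, one has $\sum_{a\in|\sigma|}\theta_n(a)<\infty$.
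\item The map $u\mapsto\theta_nu$ is $\widehat\Theta$ for a finite term $\Theta$,
and $\bar\theta_n$ is the denotation of a closed finite term.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), monotonicity follows by induction on $n$, and the limit by induction on
$\sz a$. We prove (2) by induction on $n$. Since $\theta_n$ is summable and its
entries are $<1$, we have
\[
 \sum_m\prod_a\theta_n(a)^{m(a)}=\prod_a\big(1-\theta_n(a)\big)^{-1}<\infty\,.
\]
Finitely many patterns contribute to $\bar\theta_n$, so it is summable, and hence
so is $\theta_{n+1}$. Statement (3) follows by induction on $n$, using pattern
matching for $\bar\theta_n$ and~\eqref{eq:damp} for $\theta_{n+1}$.
\end{proof}

\section{Invariance}\label{sec:inv}

\subsection{Poles and relations}
\begin{definition}
A \emph{pole} is a closed convex set $O\subseteq[0,1]^I$ containing $0$, where
$I$ is a non-empty finite set.
\end{definition}

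We shall use relations on the whole model and, in Section~\ref{sec:fa}, on a part
of it. To treat both at once, call \emph{universe} a family of sets
$\Uc\sigma\subseteq\Pc\sigma$ closed under lubs of increasing sequences and under
all the maps $\widehat M$. Of course $\Pc$ is a universe.

Fix a universe $\Uc$ and a pole $O$. Operations on $I$-tuples are performed
componentwise. Given families $\cR,\cR'$ of sets
$\cR(\sigma),\cR'(\sigma)\subseteq(\Uc\sigma)^I$, indexed by all types, we set
\begin{align*}
 \cV_{\cR}(\phi)&=\{\pi(\vec f\,)\mid\pi\text{ a pattern of type $\phi$ with
   variables }x_j:\oc\tau_j,\ f_j\in\cR(\tau_j)\}\,,\\
 \cK_{\cR}(\psi)&=\{k\in\Uc(\psi\lin\One)^I\mid
   \forall v\in\cV_{\cR}(\psi)\ \ k\,v\in O\}\,,\\
 \Phi(\cR',\cR)(\vec\phi\lin\psi)&=\{f\in\Uc(\vec\phi\lin\psi)^I\mid
   \forall\vec v\in\cV_{\cR'}(\vec\phi)\ \forall k\in\cK_{\cR}(\psi)\ \
   k(f\,\vec v)\in O\}\,,
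\end{align*}
where $\cV_{\cR'}(\vec\phi)=\prod_j\cV_{\cR'}(\phi_j)$. All components of a tuple
in $\cV_{\cR}(\phi)$ have the same pattern. Since $O$ is a pole, each set
$\Phi(\cR',\cR)(\sigma)$ contains $0$ and is closed under rational convex
combinations and under lubs of increasing sequences.

\subsection{Existence and uniqueness of the relation}
\begin{lemma}\label{lem:pitts}
There is exactly one family $\cR$ such that $\cR=\Phi(\cR,\cR)$.
\end{lemma}
\begin{proof}
We first show that, for all families $\cR,\cR',\cQ,\cQ'$,
\begin{equation}\label{eq:step}
 \theta_n\cQ'\subseteq\cR'\text{ and }\theta_n\cR\subseteq\cQ
 \quad\Longrightarrow\quad
 \theta_{n+1}\Phi(\cR',\cR)\subseteq\Phi(\cQ',\cQ)\,.
\end{equation}
Let $f\in\Phi(\cR',\cR)(\vec\phi\lin\psi)$, $\vec v\in\cV_{\cQ'}(\vec\phi)$ and
$k\in\cK_{\cQ}(\psi)$. By Lemma~\ref{lem:damp}(3), the components of
$\theta_{n+1}f$ and of $k\bar\theta_n$ are in $\Uc$. The map $\bar\theta_n$ sends
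$\cV_{\cR}(\psi)$ into $\cV_{\cQ}(\psi)\cup\{0\}$, so
$k\bar\theta_n\in\cK_{\cR}(\psi)$. Likewise $\bar\theta_n\vec v$ is in
$\cV_{\cR'}(\vec\phi)$ or has a zero member. By~\eqref{eq:damp},
$k((\theta_{n+1}f)\,\vec v)\in\frac n{n+1}O\subseteq O$. This
proves~\eqref{eq:step}.

The operation $\Phi$ is antitone in its first argument and monotone in its
second. Tarski's theorem, applied to pairs of families ordered by
$(\supseteq,\subseteq)$, gives $\cR^-$ and $\cR^+$ such that
$\cR^-=\Phi(\cR^+,\cR^-)$ and $\cR^+=\Phi(\cR^-,\cR^+)$. From $\theta_0=0$
and~\eqref{eq:step} we get $\theta_n\cR^-\subseteq\cR^+$ for all $n$. Taking lubs
gives $\cR^-\subseteq\cR^+$, and the converse holds by symmetry. This proves
existence.

If $\cR$ and $\cQ$ are two solutions, \eqref{eq:step} gives
$\theta_n\cR\subseteq\cQ$ and $\theta_n\cQ\subseteq\cR$ by simultaneous
induction. Hence $\cR=\cQ$.
\end{proof}

We write $\cR$, $\cV$ and $\cK$ for this solution and its associated sets. The
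universe is $\Pc$ unless we say otherwise.

\subsection{Logical relation lemma}
\begin{lemma}\label{lem:fund}
For any universe and any pole, if $\vec x:\vec\phi\vdash M:\sigma$ and
$\vec v\in\cV(\vec\phi)$, then $[M](\vec v)\in\cR(\sigma)$.
\end{lemma}
\begin{proof}
The tuples below are obtained from tuples in $\Uc$ by maps of shape $\widehat N$,
so their components are in $\Uc$. We use three facts.
\begin{enumerate}
\item[(a)] $\cV(\phi)\subseteq\cR(\phi)$.
\item[(b)] $f\in\cR(\phi\lin\tau)$ iff $f\,v\in\cR(\tau)$ for all $v\in\cV(\phi)$.
\item[(c)] If $f\in\cR(\phi\lin\tau)$ and $g\in\cR(\phi)$ then $f\,g\in\cR(\tau)$.
\end{enumerate}
The first two are immediate from $\cR=\Phi(\cR,\cR)$. For (c), write
$\tau=\vec\chi\lin\psi$ and take $\vec w\in\cV(\vec\chi)$ and $k\in\cK(\psi)$. The
tuple of linear maps $z\mapsto k(f\,z\,\vec w)$ is in $\cK(\phi)$, so it sends
$g$ into $O$.

We now argue by induction on $M$. Variables, $()$ and $N^!$ are handled by (a),
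abstractions by (b), and applications by (c). The coin is a convex combination of
two elements of $\cV(o)$. For $\mathsf{fix}\,x\,N$, the iterates $f_0=0$ and
$f_{n+1}=[N](\vec v,f_n^!)$ are in $\cR(\sigma)$ by inductive hypothesis, and
therefore so is their lub.

Each of $\mathsf{der}$, $\mathsf{pr}_i$, $\mathsf{in}_i$, $\mathsf{fold}$,
$\mathsf{unfold}$ and $\mathsf{case}$ applies a linear map to its principal
subterm. By (b) and (c), it suffices to check that this map sends $\cV$ into
$\cR$. The first sends $f^!$ to $f$. The next four send $\cV$ into $\cV$, by the
shape of patterns. The last sends $\mathsf{in}_iw$ to $[N_i](\vec v,w)$, to which
the inductive hypothesis applies. Finally, pairing is bilinear and sends
$\cV\times\cV$ into $\cV$, so we conclude by using (b) and (c) twice.
\end{proof}

\begin{definition}
An element $u\in\Pc\sigma$ is \emph{invariant} if, for every pole, the constant
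tuple $(u)_{i\in I}$ belongs to $\cR(\sigma)$. We write $\Sc\sigma$ for the set
of invariant elements.
\end{definition}

Lemma~\ref{lem:fund} and the closure of $\cR$ under lubs give the following.
\begin{corollary}\label{cor:univ}
$\Sc$ is a universe. In particular it contains the denotations of closed terms.
\end{corollary}

\subsection{An example}\label{sec:example}
An element of $\Pc(\oc o\lin\One)$ is a series $f(x,y)$ with non-negative
coefficients which is bounded by $1$ on the triangle $x,y\ge0$, $x+y\le1$. Let
$O\subseteq[0,1]^3$ be defined by
\[
 z_3\le z_1+\tfrac12\,,\qquad z_3\le z_2+\tfrac12\,,\qquad z_3\le z_1+z_2+\tfrac13\,.
\]
If $z,z'\in O$ then $\frac13(z_1,z'_2,z_3+z'_3)\in O$. An element of $\cK(o)$ is
just a pair $z,z'\in O$, so the triple
$\big((\frac13,0),(0,\frac13),(\frac13,\frac13)\big)$ is in $\cR(o)$. Since
$(1,1,1)\in O$, the triple of identities is in $\cK(\One)$. Therefore every
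invariant $f$ satisfies
\begin{equation}\label{eq:example}
 f(\tfrac13,\tfrac13)\le f(\tfrac13,0)+f(0,\tfrac13)+\tfrac13\,.
\end{equation}
The series $4xy$, a well-known non-definable element of the model, violates this
inequality.

\section{Definability}\label{sec:def}

\subsection{Outline of the proof.}
We build a pole whose index set is a finite set of environments, and whose
elements are the functions lying within a small distance $\eta$ of a definable
one. We then prove together that variables are in the relation and that
everything in the relation is nearly definable. This back-and-forth is the scheme
of~\cite{JT,OR}. The new points concern the three obstacles which it meets at a
fixed finite arity.

First, to read a term off a function one applies it to a fresh variable, and here
the function may depend on all the variables. However, a bounded power series
with non-negative coefficients can depend noticeably on only a few of them. If
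there are enough variables, some are \emph{almost} fresh (Lemma~\ref{lem:fresh}).

Second, we only see values on a finite grid. Interpolation recovers the
coefficients of small size, with a larger error (Lemma~\ref{lem:coeff}).

Third, this larger error must be brought back below $\eta$. We let the coordinate
$a$ of a variable vary at scale $h^{\sz a}$, for a small $h$. This coordinate
only interacts with coefficients known up to $O(\eta h^{1-\sz a})$, so each round
trip gains a factor $h$ (Lemma~\ref{lem:main}).

\subsection{Notations.}
Fix a type $\sigma_0$ and an integer $D\ge1$. Let $\cT$ be the least set of types
which contains $\sigma_0$, the unfoldings of its recursive members, and the
immediate subtypes of its other members. It is finite, because each member is a
subexpression of $\sigma_0$ whose free type variables have been replaced by the
closed recursive types they stand for.

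Choose $\beta\ge1$ and $r\in(0,1]$ such that, for all $\sigma\in\cT$:
\begin{itemize}
\item $u_a\le\beta$ whenever $u\in\Pc\sigma\cup(\Pc\sigma)^\perp$ and $\sz a\le D$;
\item the vector equal to $r$ on the points of size $\le D$, and to $0$
elsewhere, lies in both $\Pc\sigma$ and $(\Pc\sigma)^\perp$.
\end{itemize}
Let $0<h\le r/(2D)$ and $\eta=h^{D+1}$. The constants $c_1,c_2,c_3$ below depend
\emph{only on $\sigma_0$ and $D$}.

\paragraph{Sorts and grids.}
For $0\le d\le D$ there is a \emph{thunk sort} $(\tau,d)$ for each $\tau\in\cT$,
and a \emph{continuation sort} $(\psi,d)^\perp$ for each positive $\psi\in\cT$.
We call $d$ the \emph{rank} of the sort. A \emph{vector of sort $s$} is a
non-negative vector on $|\tau|$ (respectively $|\psi|$) supported by the points
of size $\le d$, and its \emph{coordinates} are those at these points. If they
are all $\le r$, the vector is in $\Pc\tau$ (respectively $\Pc(\psi\lin\One)$).

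The \emph{grid} $G_s$ is the set of vectors $g$ of sort $s$ whose coordinates
satisfy
\[
 g_a\in\{0,\ h^{\sz a},\ 2h^{\sz a},\ \dots,\ Dh^{\sz a}\}\,.
\]
These coordinates are $\le r/2$. Let $B$ bound the cardinality of any product of
at most $D+1$ grids, and choose an integer $L\ge(D+1)(1+B/\eta)$.

\paragraph{Names and environments.}
For each sort $s$ we take $L$ \emph{moving names}, and one \emph{fixed name} for
each element of $G_s$. Let $I$ be the finite set of maps $\gamma$ which send each
moving name to an element of its grid, and each fixed name to the element it
stands for. We write $I$-tuples as functions of $\gamma$. A name $x$ determines
the tuple $\underline x:\gamma\mapsto\gamma(x)$.

\paragraph{The pole.}
Let $\Gamma$ be the typing context which declares $x:\oc\tau$ for each name $x$
of sort $(\tau,d)$. Let $\alpha=\bigoplus_\kappa\psi_\kappa$, with one summand
for each continuation name $\kappa$, of sort $(\psi_\kappa,d)^\perp$. Let
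$\out_\gamma\in\Pc(\alpha\lin\One)$ be the map which acts as $\gamma(\kappa)$ on
the summand $\kappa$. For a finite term $\Gamma\vdash M:\alpha$ we put
\[
 E_M(\gamma)=\out_\gamma\,\widehat M(\gamma)\,.
\]
This is a power series with non-negative coefficients in the coordinates of the
vectors $\gamma(x)$, where $x$ ranges over all names. It is defined and at most
$1$ as soon as all these coordinates are $\le r$, whether or not $\gamma\in I$.
We set
\[
 O=\Big\{z\in[0,1]^I\ \Big|\ \inf_M\ \max_{\gamma\in I}\,
   |z(\gamma)-E_M(\gamma)|\le\eta\Big\}\,.
\]
The tuples $E_M$ include $0$ and are closed under rational convex combinations,
so $O$ is a pole. Until the end of Lemma~\ref{lem:main}, the sets $\cR,\cV,\cK$
refer to this pole, and ``term'' means finite term in the context $\Gamma$.

\subsection{Almost fresh names.}
Let $s_1,\dots,s_q$ be sorts, with $q\le D+1$. A \emph{probe} of these sorts is a
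family $(H_\gamma)_{\gamma\in I}$ of power series with non-negative coefficients
in the coordinates of vectors $g_1,\dots,g_q$ of sorts $s_1,\dots,s_q$, such that:
\begin{itemize}
\item $H_\gamma(\vec g)\le1$ when all coordinates are equal to $r$;
\item for all names $x_1,\dots,x_q$ of these sorts, the tuple
$\gamma\mapsto H_\gamma(\gamma(x_1),\dots,\gamma(x_q))$ is in $O$.
\end{itemize}
No regularity in $\gamma$ is assumed. We write $\gamma[\vec g/\vec x]$ for
$\gamma$ modified so as to send $x_j$ to $g_j$.

\begin{lemma}\label{lem:fresh}
For each probe $H$ there are distinct moving names $x_1,\dots,x_q$ of sorts
$s_1,\dots,s_q$ and a term $M:\alpha$ such that
\[
 \big|H_\gamma(\vec g)-E_M(\gamma[\vec g/\vec x])\big|\le7\eta
 \qquad\text{for all $\gamma\in I$ and }\vec g\in G_{s_1}\times\dots\times G_{s_q}\,.
\]
\end{lemma}
\begin{proof}
For a term $N:\alpha$ and a moving name $x$, let $\iota_x(N)$ be the maximum of
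$|E_N(\gamma)-E_N(\gamma')|$ over the $\gamma,\gamma'\in I$ which agree outside
$x$. Write $E_N(\gamma)=\sum_\mu e_\mu\gamma^\mu$ and let $\bar\gamma$ be the
largest element of $I$. Then $\iota_x(N)$ is at most the sum of the
$e_\mu\bar\gamma^\mu$ over the monomials $\mu$ which contain a coordinate of $x$.
The coordinates of $2\bar\gamma$ are $\le r$, so
\begin{equation}\label{eq:influence}
 \sum_x\iota_x(N)\le\sum_\mu\deg(\mu)\,e_\mu\bar\gamma^\mu
 \le\sum_\mu2^{\deg(\mu)}e_\mu\bar\gamma^\mu=E_N(2\bar\gamma)\le1\,.
\end{equation}

For each $\vec g$ in the product of grids, apply the definition of a probe to the
fixed names of $g_1,\dots,g_q$. This gives a term $N_{\vec g}$ such that
$|H_\gamma(\vec g)-E_{N_{\vec g}}(\gamma)|\le2\eta$ for all $\gamma\in I$. Call a
moving name $x$ \emph{bad} if $\sum_{\vec g}\iota_x(N_{\vec g})>\eta/(D+1)$.
By~\eqref{eq:influence} there are at most $(D+1)B/\eta$ bad names. By the choice
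of $L$, we can pick distinct moving names $x_1,\dots,x_q$ of the required sorts
which are not bad.

Apply the definition of a probe to these names. This gives a term $M$ such that
$|H_\gamma(\gamma(\vec x))-E_M(\gamma)|\le2\eta$ for all $\gamma\in I$.

Now let $\gamma$ and $\vec g$ be given, and put
$\gamma'=\gamma[\vec g/\vec x]\in I$. Changing one name at a time, we get
$|E_{N_{\vec g}}(\gamma)-E_{N_{\vec g}}(\gamma')|\le\eta$. Hence
$|H_\gamma(\vec g)-H_{\gamma'}(\vec g)|\le5\eta$. Since
$\gamma'(\vec x)=\vec g$, we also have
$|H_{\gamma'}(\vec g)-E_M(\gamma')|\le2\eta$.
\end{proof}

We give the coordinate $(g_j)_a$ the \emph{weight} $\sz a$. The weight $w(\mu)$
of a monomial is the sum of the weights of its factors, counted with
multiplicity.

\begin{lemma}\label{lem:coeff}
There is a constant $c_1$ with the following property. Let $H$, $\vec x$ and $M$
be as in Lemma~\ref{lem:fresh}, let $\gamma\in I$, and let $\mu$ be a monomial
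with $w(\mu)\le D$. Then the coefficients of $\mu$ in $H_\gamma$ and in
$\vec g\mapsto E_M(\gamma[\vec g/\vec x])$ differ by at most
$c_1\eta h^{-w(\mu)}$.
\end{lemma}
\begin{proof}
Let $F=\sum_\nu F_\nu\,\vec g^{\,\nu}$ be either of the two series. We have
$\sum_\nu F_\nu r^{\deg(\nu)}\le1$. On the grid, a coordinate of weight $w\ge1$
is at most $Dh^w\le r(Dh/r)^w$. Since $Dh/r\le1$, it follows that on the grid
\[
 \sum_{w(\nu)>D}F_\nu\,\vec g^{\,\nu}\le(Dh/r)^{D+1}=(D/r)^{D+1}\eta\,.
\]
Remove these monomials from both series, take the difference, and substitute
$(g_j)_a=h^{\sz a}y_{j,a}$. The result is a polynomial of degree at most $D$ in
each $y_{j,a}$. Its absolute value is at most $(7+2(D/r)^{D+1})\eta$ whenever all
$y_{j,a}\in\{0,\dots,D\}$. The number of variables is bounded in terms of
$\sigma_0$ and $D$. By Lagrange interpolation, its coefficients are therefore at
most $c_1\eta$ in absolute value, for a constant $c_1$. Its coefficient at $\mu$
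is $h^{w(\mu)}$ times the difference to be estimated.
\end{proof}

\subsection{Main approximation lemma.}
Let $A$ bound the number of points of size $\le D$ in the web of any type of
$\cT$. We put $c_2=D\beta^Dc_1$ and $c_3=AD^2\beta^Dc_2$. We shall use the
following remark twice: if each factor of a product of at most $D$ numbers in
$[0,\beta]$ is moved by at most $\epsilon$ within $[0,\beta]$, then the product
moves by at most $D\beta^D\epsilon$.

\begin{lemma}\label{lem:main}
Assume that $c_3h\le1$. Then the following hold for each $d\le D$.
\begin{enumerate}
\item One has $\underline x\in\cR(\tau)$ for each name $x$ of sort $(\tau,d)$,
and $\underline\kappa\in\cK(\psi)$ for each name $\kappa$ of sort
$(\psi,d)^\perp$.
\item For each $\sigma\in\cT$ and $f\in\cR(\sigma)$ there is a term $M:\sigma$
such that
\[
 \big|f(\gamma)_a-\widehat M(\gamma)_a\big|\le c_1\eta h^{-\sz a}
 \qquad\text{for all $\gamma\in I$ and }\sz a\le d\,.
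\]
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $d$. There is no point of size $0$, so for $d=0$ the tuples in
(1) are $0$ and $M=\Omega$ satisfies (2). Let $d\ge1$ and assume both statements
for $d-1$. All the estimates below hold for every $\gamma\in I$.

\paragraph{Values.}
We claim that for $\phi\in\cT$ and $v\in\cV(\phi)$ there is a term $W:\phi$ with
\begin{equation}\label{eq:values}
 \big|v(\gamma)_a-\widehat W(\gamma)_a\big|\le c_2\eta h^{1-\sz a}
 \qquad\text{for }\sz a\le d\,.
\end{equation}
Write $v=\pi(f_1,\dots,f_q)$ with $f_j\in\cR(\tau_j)$, and note that
$\tau_j\in\cT$. Let $M_j$ be given by (2) for $f_j$ at rank $d-1$. Let $W$ be
$\pi$ with $M_j^!$ in place of its $j$th variable. If the pattern of $a$ is not
$\pi$, both coordinates are $0$. If $a=\pi[\vec m]$, they are products of at most
$D$ corresponding factors $f_j(\gamma)_{a'}$ and $\widehat{M_j}(\gamma)_{a'}$,
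where $\sz{a'}\le\sz a-1$. Corresponding factors differ by at most
$c_1\eta h^{1-\sz a}$, and~\eqref{eq:values} follows.

\paragraph{Continuation names.}
Let $\kappa$ have sort $(\psi,d)^\perp$. Let $v\in\cV(\psi)$ and let $W$ be as
in~\eqref{eq:values}. Let $N:\alpha$ be the injection of $W$ into the summand
$\kappa$, so that $E_N(\gamma)=\gamma(\kappa)\,\widehat W(\gamma)$. Then
\[
 \big|\gamma(\kappa)\,v(\gamma)-E_N(\gamma)\big|
 \le\sum_{\sz b\le d}Dh^{\sz b}\,c_2\eta h^{1-\sz b}\le c_3h\eta\le\eta\,.
\]
So $\underline\kappa\,v\in O$, and we have proved $\underline\kappa\in\cK(\psi)$.

\paragraph{General types.}
We prove (2). Let $\sigma=\vec\phi\lin\psi$. Let $\Pi$ be the finite set of
patterns $\pi$ of type $\vec\phi$ such that some point $(\pi[\vec m],b)$ of
$|\sigma|$ has size $\le d$. When $\vec\phi$ is empty, $\pi$ is the empty list
and the point is just $b$.

Fix $\pi\in\Pi$, with variables of types $\oc\tau_1,\dots,\oc\tau_q$. Each
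variable accounts for a node of such a point, so $q\le D$. For $g_j$ of sort
$(\tau_j,d-1)$ and $g$ of sort $(\psi,d)^\perp$, put
\[
 H_\gamma(\vec g,g)=g\big(f(\gamma)\,\pi(\vec g)\big)\,.
\]
This is a probe. The first condition holds because $f(\gamma)\in\Pc\sigma$. For
the second, names of these sorts give tuples in $\cR(\tau_j)$ by inductive
hypothesis, and in $\cK(\psi)$ by the previous step, and we have
$f\in\cR(\sigma)$.

Let $\vec x,\kappa$ and $N:\alpha$ be the names and the term given by
Lemma~\ref{lem:fresh}. Let $M_\pi:\psi$ evaluate $N$, return the content of the
result if it lies in the summand $\kappa$, and diverge otherwise. Then
\[
 E_N(\gamma[\vec g/\vec x,g/\kappa])
 =g\,\widehat{M_\pi}(\gamma[\vec g/\vec x])+(\text{a series which does not involve }g)\,.
\]
Name the variables of $\pi$ by $\vec x$. Having done this for every $\pi\in\Pi$,
set $M=\lambda\{\pi\mapsto M_\pi\}_{\pi\in\Pi}$, so that
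$\widehat M(\gamma)\,\pi(\vec g)=\widehat{M_\pi}(\gamma[\vec g/\vec x])$.

Let $a=(\pi[\vec m],b)$ have size $\le d$. The elements of the $m_j$ have size
$\le d-1$, and $\sz b\le d$. So $\vec g^{\,\vec m}g_b$ is a monomial in the
variables of the probe, and its weight is at most $\sz a$. By~\eqref{eq:series},
its coefficient in $H_\gamma$ is $f(\gamma)_a$, and its coefficient in
$E_N(\gamma[\vec g/\vec x,g/\kappa])$ is $\widehat M(\gamma)_a$.
Lemma~\ref{lem:coeff} gives (2).

\paragraph{Continuations.}
We claim that for $\psi\in\cT$ and $k\in\cK(\psi)$ there is a term
$T:\psi\lin\alpha$ such that the composite
$k'(\gamma)=\out_\gamma\,\widehat T(\gamma)\in\Pc(\psi\lin\One)$ satisfies
\begin{equation}\label{eq:cont}
 \big|k(\gamma)_b-k'(\gamma)_b\big|\le c_1\eta h^{1-\sz b}
 \qquad\text{for }\sz b\le d\,.
\end{equation}
For each pattern $\pi$ of a point of $|\psi|$ of size $\le d$, put
$H_\gamma(\vec g)=k(\gamma)\,\pi(\vec g)$, with thunk sorts of rank $d-1$. This
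is a probe, by inductive hypothesis and because $k\in\cK(\psi)$. Let $\vec x$ and
$N_\pi$ be given by Lemma~\ref{lem:fresh}, name the variables of $\pi$ by
$\vec x$, and set $T=\lambda\{\pi\mapsto N_\pi\}_\pi$. Changing thunk names does
not affect $\out_\gamma$, so
$k'(\gamma)\,\pi(\vec g)=E_{N_\pi}(\gamma[\vec g/\vec x])$. For $b=\pi[\vec m]$
the monomial $\vec g^{\,\vec m}$ has weight at most $\sz b-1$.
So~\eqref{eq:series} and Lemma~\ref{lem:coeff} give~\eqref{eq:cont}.

\paragraph{Thunk names.}
Let $x$ have sort $(\tau,d)$, with $\tau=\phi_1\lin\cdots\lin\phi_n\lin\psi$. Let
$v_j\in\cV(\phi_j)$ and $k\in\cK(\psi)$. Take $W_j$ as in~\eqref{eq:values} and
$T,k'$ as in~\eqref{eq:cont}, and put
$N=\app T{(\app{\der x}{W_1\cdots W_n})}$. Summing over the points
$a=(a_1,\dots,a_n,b)$ of size $\le d$, we have
\begin{align*}
 k(\gamma)\big(\gamma(x)\,\vec v(\gamma)\big)
   &=\sum_a\gamma(x)_a\;v_1(\gamma)_{a_1}\cdots v_n(\gamma)_{a_n}\,k(\gamma)_b\,,\\
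 E_N(\gamma)
   &=\sum_a\gamma(x)_a\;\widehat{W_1}(\gamma)_{a_1}\cdots
     \widehat{W_n}(\gamma)_{a_n}\,k'(\gamma)_b\,.
\end{align*}
In each summand, $\gamma(x)_a\le Dh^{\sz a}$ is followed by $n+1\le D$ factors in
$[0,\beta]$. Corresponding factors differ by at most $c_2\eta h^{1-\sz a}$. So
the two sums differ by at most $c_3h\eta\le\eta$. Hence
$k(\underline x\,\vec v)\in O$, which proves $\underline x\in\cR(\tau)$ and
completes (1).
\end{proof}

\begin{theorem}[Definability]\label{th:def}
For any type $\sigma$ and any $u\in\Pc\sigma$, the following are equivalent.
\begin{enumerate}
\item $u$ is invariant.
\item There are closed finite terms $M_j:\sigma$ such that $[M_j]_a\to u_a$ for
every $a\in|\sigma|$.
\item For all $\ell_1,\dots,\ell_q\in(\Pc\sigma)^\perp$ and $\epsilon>0$, there
is a closed finite term $M:\sigma$ such that $|\ell_i[M]-\ell_iu|<\epsilon$ for
all $i$.
\end{enumerate}
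\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Carry out the construction above with $\sigma_0=\sigma$, a
given $D$, and $h$ small enough for Lemma~\ref{lem:main}. The constant tuple $u$
is in $\cR(\sigma)$. So there is a finite term $\Gamma\vdash M:\sigma$ such that
\[
 |u_a-\widehat M(\gamma)_a|\le c_1\eta h^{-D}=c_1h
 \qquad\text{for $\gamma\in I$ and }\sz a\le D\,.
\]
Let $M'$ be the closed term obtained by binding every variable of $\Gamma$ to
$\Omega^!$, so that $[M']=\widehat M(0)$. The series $\widehat M(\cdot)_a$ has
non-negative coefficients and is at most $\beta$ when all coordinates equal $r$.
The coordinates of $\gamma$ are at most $Dh$, so the non-constant monomials
contribute at most $\beta Dh/r$ to $\widehat M(\gamma)_a$. Hence
$|u_a-[M']_a|\le(c_1+\beta D/r)h$ for $\sz a\le D$. We choose $h$ so that this is
at most $1/D$, and let $D$ tend to infinity.

$(2)\Rightarrow(3)$. By Lemma~\ref{lem:damp}(1) and monotone convergence, there
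is $n$ such that $|\ell_i(\theta_nu)-\ell_iu|<\epsilon/2$ for all $i$. We have
$(\ell_i)_a[M_j]_a\le1$, so the terms of the sum
$\ell_i(\theta_n[M_j])=\sum_a\theta_n(a)(\ell_i)_a[M_j]_a$ are dominated by the
summable family $\theta_n$. This sum therefore tends to $\ell_i(\theta_nu)$ as
$j\to\infty$. By Lemma~\ref{lem:damp}(3), $\theta_n[M_j]$ is the denotation of a
closed finite term.

$(3)\Rightarrow(1)$. Let $O\subseteq[0,1]^I$ be any pole, write
$\sigma=\vec\phi\lin\psi$, and take $\vec v\in\cV(\vec\phi)$ and $k\in\cK(\psi)$.
The components of $w\mapsto k(w\,\vec v)$ are finitely many elements of
$(\Pc\sigma)^\perp$. By Lemma~\ref{lem:fund}, $k([M]\,\vec v)\in O$ for all
closed $M$. Since $O$ is closed, (3) gives $k(u\,\vec v)\in O$.
\end{proof}

\section{Full Abstraction}\label{sec:fa}

\subsection{The order and the distances of the model}
An \emph{invariant value} is a value $\pi(\vec u)$ with all $u_j$ invariant. A
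\emph{test} of type $\sigma=\vec\phi\lin\psi$ is a linear form
$\ell:u\mapsto k(u\,\vec v)$, where the $v_j$ are invariant values and
$k\in\Sc(\psi\lin\One)$. We also count $0$ as a test. For $u,u'\in\Sc\sigma$ and
rational $p\in(0,1]$ we set
\[
 \delta(u,u')=\sup_{\ell\text{ a test}}(\ell u-\ell u')\,,\qquad
 \delta_p(u,u')=\sup_{t\in\Sc(\oc\sigma\lin\One)}\big(t\,(pu)^!-t\,(pu')^!\big)\,.
\]
We write $u\sqsubseteq u'$ if $\delta(u,u')=0$. At function types this is the
pointwise order: $u\sqsubseteq u'$ iff $u\,v\sqsubseteq u'v$ for all invariant
values $v$. None of these definitions quantifies over programs.

\begin{lemma}\label{lem:lipschitz}
Let $u,u'\in\Sc\sigma$. Then $p\,\delta(u,u')\le\delta_p(u,u')$. Moreover, if
$\epsilon\ge0$ satisfies $p\,(\delta(u,u')+\epsilon)\le\epsilon$, then
$\delta_p(u,u')\le\epsilon$.
\end{lemma}
\begin{proof}
If $\ell$ is a test, the element $t$ defined by $t\,w^!=\ell w$ is invariant by
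Corollary~\ref{cor:univ}. This gives the first inequality.

For the second, consider the relation $\cR$ of the universe $\Sc$ and the pole
\[
 O=\{(z_1,z_2)\in[0,1]^2\mid z_1\le z_2+\epsilon\}\,.
\]
By Lemma~\ref{lem:fund} it contains $([M],[M])$ for all closed $M$. By
Theorem~\ref{th:def}(3), and since $O$ is closed, it contains $(w,w)$ for every
invariant $w$ of any type.

Let $\vec v\in\cV(\vec\phi)$ and $k\in\cK(\psi)$. Their components are invariant,
so they define two tests $\ell_1,\ell_2$. From $(u,u)\in\cR(\sigma)$ we get
\[
 \ell_1(pu)\le p\,(\ell_2u+\epsilon)
 \le\ell_2(pu')+p\,(\delta(u,u')+\epsilon)\le\ell_2(pu')+\epsilon\,.
\]
Hence $(pu,pu')\in\cR(\sigma)$. Now let $t\in\Sc(\oc\sigma\lin\One)$. We have
$(t,t)\in\cR(\oc\sigma\lin\One)$, and the pair of identities is in $\cK(\One)$
because $(1,1)\in O$. Therefore $t\,(pu)^!\le t\,(pu')^!+\epsilon$.
\end{proof}

The case $p=1$, $\epsilon=0$ is a denotational counterpart of the CIU theorem
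of~\cite{BB}. It shows that we have an ordered model.

\begin{corollary}\label{cor:order}
The relation $\sqsubseteq$ is a partial order on each $\Sc\sigma$, and all the
maps $\widehat M$ are monotone for it on invariant arguments.
\end{corollary}
\begin{proof}
The relation is clearly a preorder. By Lemma~\ref{lem:lipschitz},
$u\sqsubseteq u'$ implies $t\,u^!\le t\,{u'}^!$ for all
$t\in\Sc(\oc\sigma\lin\One)$. Antisymmetry follows from Theorem~\ref{th:ET}(2).
For monotonicity, fix all arguments of $\widehat M$ but one and compose with a
test. By Corollary~\ref{cor:univ}, the result is such a $t$.
\end{proof}

\begin{theorem}[Full Abstraction]\label{th:fa}
Let $M$ and $N$ be closed terms of $\Lang$ of any type $\sigma$.
\begin{enumerate}
\item $M\lesssim N$ if and only if $[M]\sqsubseteq[N]$.
\item $\dist_p(M,N)=\delta_p([M],[N])$ for every rational $p\in(0,1]$.
\item $p\,\delta([M],[N])\le\dist_p(M,N)\le\frac p{1-p}\,\delta([M],[N])$ for
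every rational $p\in(0,1)$. In particular
$\delta([M],[N])=\lim_{p\to0}\dist_p(M,N)/p$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (2). By Adequacy, $\dist_p(M,N)$ is the supremum which defines
$\delta_p([M],[N])$, restricted to the $t$ of shape $[C]$. These are invariant,
so $\dist_p\le\delta_p$. Conversely, let $t$ be invariant. The vectors $(p[M])^!$
and $(p[N])^!$ belong to the dual of $\Pc(\oc\sigma\lin\One)$. By
Theorem~\ref{th:def}(3), some $[C]$ approximates $t$ on both of them as closely
as we wish. So $\delta_p\le\dist_p$.

By Adequacy, $M\lesssim N$ iff $\dist_1(M,N)=0$. So (1) follows from (2) and
Lemma~\ref{lem:lipschitz} with $p=1$ and $\epsilon=0$. For (3), use (2) and the
same lemma with $\epsilon=\frac p{1-p}\,\delta([M],[N])$.
\end{proof}

\begin{remark}
Both constants in (3) are optimal. For $M=()$ and $N=\Omega$ we have $\delta=1$
and $\dist_p=p$. For $M=\mathsf{coin}(\epsilon)$ and $N=\mathsf{coin}(0)$ we have
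$\delta=\epsilon$, and the context which calls its argument until it gets
$\mathsf{in}_1()$ shows that $\dist_p\ge p\epsilon/(1-p+p\epsilon)$.

The distance of~\cite{Ehr22} is $\|u-u\wedge u'\|+\|u'-u\wedge u'\|$, where
$\|w\|=\sup\{\ell w\mid\ell\in(\Pc\sigma)^\perp\}$. It dominates $\delta$, so (3)
contains the analogue for $\Lang$ of Ehrhard's bound. That distance cannot
replace $\delta$ in the lower bound. At type $\oc\One\lin\One$, the definable
series $x^n$ and $x^{n+1}$ are at norm distance $2$, whereas $\delta\le1/(n+1)$
in both directions.
\end{remark}

\subsection{On simpler descriptions of the preorder}\label{sec:limits}
The restriction to invariant arguments cannot be dropped. There are finite terms
$M,N$ of type $\oc(\oc o\lin\One)\lin\One$ such that
\[
 [M]\,f^!=\tfrac13f(\tfrac13,\tfrac13)\,,\qquad
 [N]\,f^!=\tfrac13\big(f(\tfrac13,0)+f(0,\tfrac13)+\tfrac13\big)\,.
\]
By~\eqref{eq:example} and Theorem~\ref{th:fa} we have $M\lesssim N$. Yet the
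monotone element $f=4xy$ gives $[M]\,f^!=4/27$ and $[N]\,f^!=3/27$. So the
pointwise order on all hereditarily monotone elements is not fully abstract.

We show last that no fully abstract order is decidable on the denotations of
finite terms. We reduce from Hilbert's tenth problem, which Kobayashi, Dal Lago
and Grellois~\cite{KDG} used for the termination of \emph{recursive}
probabilistic programs. Forcing integrality by a penalty term is in the spirit of
Hatami and Norine~\cite{HN}.

\begin{theorem}\label{th:undec}
Let $\tau=\oc\One\lin\One$. The relation $\lesssim$ is undecidable on closed
finite terms of the types $\oc\tau\lin\cdots\lin\oc\tau\lin\One$, even when they
contain no recursive type.
\end{theorem}
\begin{proof}
It is undecidable whether a finite system of equations of the shapes $1=n_l$,
$n_i+n_j=n_l$ and $n_in_j=n_l$ has a solution in natural numbers~\cite{Mat}. Fix
such a system, with unknowns $n_1,\dots,n_q$.

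The elements of $\Pc\tau$ are the series $f(x)=\sum_nf^{(n)}x^n$ with
non-negative coefficients of sum at most $1$. Given $f_1,\dots,f_q\in\Pc\tau$,
put $a_i=f_i(1/2)$. The \emph{defects} are the numbers $f_i(1/4)-a_i^2$ for all
$i$, together with $1/2-a_l$, $a_ia_j-a_l$ or $f_i(a_j)-a_l$ for each equation,
according to its shape. Let $Z$ be the sum of their squares and let
\[
 Q=300^2\,Z-(a_1\cdots a_q)^8\,.
\]
This is a rational polynomial in the quantities $f_i(1/2)$, $f_i(1/4)$ and
$f_i(f_j(1/2))$, each of which is computed by a finite term of type $\One$.
Products are computed by sequencing, and sub-convex combinations by coins.
Separating the positive and negative coefficients of $Q$, we effectively obtain
closed finite terms $M,N$ such that $([N]-[M])\,f_1^!\cdots f_q^!$ is a fixed
positive multiple of $Q$. We claim that $M\lesssim N$ iff the system has no
solution.

If $\vec n$ is a solution, the definable series $f_i=x^{n_i}$ have zero defects.
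Then $Q<0$, and $M\not\lesssim N$.

Conversely, assume $M\not\lesssim N$. By Theorem~\ref{th:fa}, $Q<0$ for some
$f_1,\dots,f_q$. Then $\mu=\min_ia_i>0$, and every defect has absolute value less
than $\epsilon=\mu^4/300$. Let $X_i$ be the random variable equal to $2^{-n}$
with probability $f_i^{(n)}$, and to $0$ with the remaining probability. It has
mean $a_i$ and variance $f_i(1/4)-a_i^2<\epsilon$. So one of its values is within
$\sqrt\epsilon\le a_i/8$ of $a_i$. This value is some $2^{-n_i}\ge7a_i/8$, and in
particular $n_i\le2^{n_i}\le2/\mu$.

The other values are at distance at least $2^{-n_i}/2$ from $2^{-n_i}$, and hence
at least $a_i/4$ from $a_i$. Chebyshev's inequality gives
$1-f_i^{(n_i)}\le\xi$, where $\xi=16\epsilon/\mu^2$. Therefore
$|f_i(x)-x^{n_i}|\le\xi$ on $[0,1]$.

Consider an equation of the system, and let $e$ be the value of its left side at
these $n_i$. Since $x^{n_i}$ is $n_i$-Lipschitz on $[0,1]$, the bound on its
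defect gives, in all three cases,
\[
 |2^{-e}-2^{-n_l}|\le\epsilon+(2+2/\mu)\,\xi\le65\,\epsilon/\mu^3<\mu/4\le2^{-n_l}/2\,.
\]
This forces $e=n_l$, so $\vec n$ is a solution.
\end{proof}

\end{document}
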